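\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Separable coordinates for the Laplace equation]{Scaled lines and separable coordinates for the Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orthogonal coordinate systems in which the flat Laplace equation is $R$-separable, in every dimension $n\ge 3$ and every signature. They are exactly the limits of confocal cyclides, so that the construction given by B\^ocher in 1894 is complete. The degenerate systems are described by {\em trees of lines}, which generalize the stable scaled lines that realize the multiplihedron.
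\end{abstract}

\maketitle

\section{Introduction}

Many special functions of potential theory come from coordinates in which the Laplace equation has solutions $R(u)\psi_1(u_1)\cdots\psi_n(u_n)$, with a fixed factor $R$ and $n-1$ separation constants. Following Darboux and Klein, B\^ocher \cite{bocher} constructed such coordinates from families of {\em confocal cyclides}, and obtained many more by letting the parameters of the family collide. The question is whether every $R$-separable system arises in this way. Complete classifications were given by Boyer, Kalnins and Miller \cite{bkm3} for $n=3$ and by Kalnins and Miller \cite{km4} for $n=4$. To our knowledge the question has remained open for $n\ge5$. We answer it as follows.

\begin{theorem}\label{main}
For orthogonal coordinates on a flat space of dimension $n\ge3$ and any signature, the following conditions are equivalent, each being required near every point of a dense open subset of the domain.
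\begin{enumerate}
\item The Laplace equation is $R$-separable.
\item The metric is conformal to a St\"ackel metric.
\item The coordinates are a $C^\infty$ limit of confocal cyclidic coordinates.
\end{enumerate}
\end{theorem}

\noindent In Lorentzian signature this is a statement about the wave equation. In definite signature we show that orthogonality is no restriction. We do not treat non-orthogonal systems in indefinite signature, or separation with fewer than $n-1$ constants.

Much more is known about the narrower problem in which no conformal factor is allowed. St\"ackel metrics of constant curvature were classified by Eisenhart \cite{eis34} for Euclidean three-space and by Kalnins and Miller \cite{kalnins} in definite signature. For the general case see Kalnins-Miller-Reid \cite{kmr}, Rajaratnam-McLenaghan \cite{rm} and Bolsinov-Konyaev-Matveev \cite{bkm}. Those arguments start from the vanishing of the off-diagonal curvature components, which a conformal change destroys.

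Behind Theorem \ref{main} is a normal form. For variables $u=(u_1,\ldots,u_p)$ and a function $f$ of one variable, set
\begin{equation}\label{G}
\Pi_u(t)=\prod_{i=1}^p(t-u_i),\qquad G(f,u)=\sum_{i=1}^p\frac{\Pi_u'(u_i)}{f(u_i)}\,du_i^2 .
\end{equation}
In Section \ref{trees} we associate an explicit metric $G(T)$ to each {\em tree of lines} $T$.

\begin{theorem}\label{normal}
Let $g$ be a conformally flat St\"ackel metric of dimension $n\ge3$. Near each point of a dense open subset, and after a change of variable in each coordinate, $g$ is conformal to
\begin{enumerate}
\item[(I)] $G(f,u)$, where $f$ is a polynomial of degree at most $n+2$, or
\item[(II)] a product $G(T_+)+G(T_-)$, where $T_\pm$ are trees of lines of opposite curvatures.
\end{enumerate}
Conversely, all the metrics {\rm (I)} and {\rm (II)} are conformally flat and St\"ackel.
\end{theorem}

We borrow our method from the realization of the multiplihedron by Mau and Woodward \cite{mw}. They consider marked lines modulo translation, recover a tree of such lines from the relations among its cross-ratios, and smooth the tree using gluing parameters subject to a {\em balancing} condition. We find that each coordinate direction of a diagonal metric defines a marked line modulo translation, which depends only on the conformal class. Separability and conformal flatness together force these lines to have the same cross-ratios. Types (I) and (II) correspond to smooth and nodal curves, and a balanced gluing turns the second type into the first.

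A related result is the theorem of Sch\"obel and Veselov \cite{sv} that separation coordinates on spheres are parametrized by associahedra. The multiplihedra appear for flat space, see Example \ref{scaled}.

\section{Background on St\"ackel metrics}

All metrics are smooth, of arbitrary signature, and until Section \ref{nonorth} of the form
$$ g=\sum_{i=1}^n\gamma_i^{-1}du_i^2 $$
on a product of intervals $U_1\times\cdots\times U_n$. A {\em reparametrization} is a change of variable in each coordinate separately, together with a renumbering. {\em Locally} means near each point of a dense open subset; thus we may assume that each of finitely many given functions vanishes either identically or nowhere. Conformal factors may be negative. By convention a one-dimensional metric has constant curvature $\kappa$ for every $\kappa$.

For $j\ne k$ and any $i$, put
$$ b_{ji}=\partial_j\log|\gamma_i|,\qquad Y^i_{jk}=b_{ji}b_{ki}-b_{kj}b_{ji}-b_{jk}b_{ki}. $$
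The curvature of a diagonal metric is given by classical formulas \cite{eisbook}. Components with four distinct indices vanish. For distinct $i,j,k$,
\begin{equation}\label{offdiag}
4\gamma_iR_{ijik}=2\partial_kb_{ji}-Y^i_{jk},
\end{equation}
and the sectional curvatures of the coordinate planes satisfy
\begin{multline}\label{sect}
-4K_{ij}=\gamma_i(b_{ij}^2-2\partial_ib_{ij}-b_{ij}b_{ii})\\
+\gamma_j(b_{ji}^2-2\partial_jb_{ji}-b_{ji}b_{jj})+\sum_{k\ne i,j}\gamma_kb_{ki}b_{kj}.
\end{multline}
For $n\ge3$, a metric is conformally flat if and only if its Schouten tensor $P$ satisfies
\begin{equation}\label{weyl}
R_{ijkl}=P_{ik}g_{jl}+P_{jl}g_{ik}-P_{il}g_{jk}-P_{jk}g_{il},\qquad \nabla_iP_{jk}=\nabla_jP_{ik}.
\end{equation}
In that case $\gamma_iR_{ijik}=P_{jk}$ and $K_{ij}=P_i+P_j$ for distinct indices, where $P_i=\gamma_iP_{ii}$. If $P$ is diagonal, the second equation gives
\begin{equation}\label{codazzi}
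2\partial_jP_i=(P_i-P_j)b_{ji},\qquad i\ne j.
\end{equation}

\begin{definition}
The metric $g$ is {\em St\"ackel} if there are maps $\Phi_i:U_i\to\R^n$ whose values are linearly independent at each point, such that $\sum\gamma_i\Phi_i(u_i)$ is constant. It is {\em conformally separable} if there are maps $\phi_i:U_i\to\R^{n-1}$ whose values span at each point, such that
\begin{equation}\label{relation}
\sum_i\gamma_i\,\phi_i(u_i)=0 .
\end{equation}
\end{definition}

\noindent Up to scale, \eqref{relation} is the only linear relation among the $\phi_i$, so any $n-1$ of them form a basis. Projecting along the constant vector shows that a St\"ackel metric is conformally separable. Conversely, if $g$ is conformally separable then $\gamma_1g$ is St\"ackel, with $\Phi_1=(\phi_1,1)$ and $\Phi_i=(\phi_i,0)$ for $i>1$.

By the criterion of Levi-Civita \cite{lc,eis34}, $g$ is St\"ackel near every point if and only if
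\begin{equation}\label{LC}
\partial_kb_{ji}+Y^i_{jk}=0\qquad\text{for all $j\ne k$ and all $i$.}
\end{equation}
In particular, being St\"ackel, conformally separable, or conformally flat is preserved under $C^\infty$ limits of metrics.

\begin{definition}\label{Rsep}
The Laplace equation of $g$ is {\em $R$-separable} if $g$ is conformally separable and there are a nowhere vanishing function $R$ and operators $D_i=\partial_i^2+r_i(u_i)\partial_i+V_i(u_i)$ such that
$$ \Delta(R\psi)=R\sum_i\gamma_iD_i\psi\quad\text{for all }\psi. $$
\end{definition}

\noindent This is the usual notion of regular $R$-separation \cite{km82}. For each linear form $\ell$ on $\R^{n-1}$, solutions of the ordinary differential equations $D_i\psi_i=\ell(\phi_i)\psi_i$ give harmonic functions $R\prod\psi_i$.

\section{Confocal cyclides}

Flat $n$-space is conformally an open subset of the projective quadric of a non-degenerate form $q$ on $\R^{n+2}$. Let $a$ be a $q$-self-adjoint operator with distinct complex eigenvalues $e_1,\ldots,e_{n+2}$. Write $q=\sum x_k^2$ in a complex eigenbasis, and let $f(t)$ be a non-zero real multiple of $\prod(t-e_k)$.

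\begin{definition}
The {\em confocal cyclides} of $a$ are the sections of the quadric by the hypersurfaces $\sum x_k^2/(t-e_k)=0$. Through a general point pass $n$ of them. Where their parameters $u_1,\ldots,u_n$ are real and distinct, these functions and their reparametrizations are called {\em confocal cyclidic coordinates}.
\end{definition}

On the cone $q=0$ we have $\sum x_k^2/(t-e_k)=\rho\,\Pi_u(t)/f(t)$ for a scalar $\rho$. On a section where $\rho$ is constant, the residue theorem gives
\begin{equation}\label{cyclides}
x_k^2=\rho\,\frac{\Pi_u(e_k)}{f'(e_k)},\qquad
\sum_kdx_k^2=\frac{\rho}{4}\sum_k\frac{\Pi_u(e_k)}{f'(e_k)}\Bigl(\sum_i\frac{du_i}{e_k-u_i}\Bigr)^2=-\frac{\rho}{4}\,G(f,u).
\end{equation}
Conversely, for any real $f$ of degree $n+2$ with simple roots, the first formula maps into a real form of the cone, provided we take conjugate square roots at conjugate $e_k$. So cyclidic coordinates are exactly those in which the metric is conformal to such a $G(f,u)$.

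Now let the intervals $U_i$ be disjoint, and let $f$ be any nowhere vanishing smooth function on their union. The metric $G(f,u)$ is St\"ackel, with $\Phi_i=(1,u_i,\ldots,u_i^{n-1})/f(u_i)$. We express its curvature by divided differences.

For a list $A$ of nodes, possibly repeated, put $\omega_A(t)=\prod_{c\in A}(t-c)$. The divided difference $f[A]$ is the sum of the residues of $f/\omega_A$ at the nodes, computed from the Taylor series of $f$. It satisfies
$$ f[A,s]-f[A,t]=(s-t)f[A,s,t]. $$
If $f$ is a polynomial of degree at most $|A|-1$, then $f[A]$ is its coefficient of $t^{|A|-1}$. Inside brackets, $u$ stands for the list $u_1,\ldots,u_n$.

\begin{lemma}\label{curv}
For $G(f,u)$ the components \eqref{offdiag} vanish, and
$$ -4K_{ij}=f[u,u_i,u_j]. $$
In particular, if $f=-4\kappa t^{n+1}+\cdots$ is a polynomial of degree at most $n+1$, then $G(f,u)$ has constant curvature $\kappa$.
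\end{lemma}

\begin{proof}
Here $\gamma_i=f(u_i)/\Pi_u'(u_i)$ and $b_{ji}=1/(u_i-u_j)$ for $i\ne j$. Both terms on the right of \eqref{offdiag} vanish. Formula \eqref{sect} becomes
$$ -4K_{ij}=\partial_i\frac{\gamma_i}{u_i-u_j}+\partial_j\frac{\gamma_j}{u_j-u_i}+\sum_{k\ne i,j}\frac{\gamma_k}{(u_k-u_i)(u_k-u_j)}, $$
and these terms are the residues of $f(t)/\bigl(\Pi_u(t)(t-u_i)(t-u_j)\bigr)$.
\end{proof}

\noindent We call the metrics in the last sentence of the lemma, and their reparametrizations, {\em elliptic of curvature $\kappa$}.

\begin{lemma}\label{interp}
Let $A$ be a list of $d$ nodes outside $U_j$, and suppose that $f[A,t,t]=c$ is constant for $t\in U_j$. Then $f|_{U_j}$ is a polynomial $ct^{d+1}+\cdots$ of degree at most $d+1$, and this polynomial agrees with $f$ at the nodes of $A$.
\end{lemma}

\begin{proof}
Let $r$ be the Hermite interpolant of $f$ at $A$, of degree less than $d$, and let $h(t)=f[A,t]$. Then $f=r+\omega_Ah$ on $U_j$, and $h'(t)=f[A,t,t]=c$.
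\end{proof}

\begin{proposition}\label{poly}
For $n\ge3$, the metric $G(f,u)$ is conformally flat if and only if $f$ is a single polynomial of degree at most $n+2$.
\end{proposition}

\begin{proof}
Such a polynomial is a limit of polynomials with $n+2$ simple roots, so sufficiency follows from \eqref{cyclides}.

Suppose that the metric is conformally flat. By Lemma \ref{curv}, $P$ is diagonal. Fix distinct $i,j,k$ and let $E=f[u,u_i,u_j,u_k]$. Then
$$ P_i-P_j=K_{ik}-K_{jk}=-\tfrac14(u_i-u_j)E, $$
and likewise for the other two pairs. By \eqref{codazzi}, $\partial_jP_i=-E/8=\partial_jP_k$. Hence $P_i-P_k$ is independent of $u_j$, and so is $E$. By Lemma \ref{interp} with $d=n+1$, the function $f|_{U_j}$ is a polynomial of degree at most $n+2$ that agrees with $f$ at $u_l$ for all $l\ne j$. Since the $u_l$ are arbitrary, it agrees with $f$ everywhere.
\end{proof}

\section{Cross-ratios of a separable metric}

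For each $j$, regard the numbers $b_{ji}$, $i\ne j$, as markings on an affine line, and place the $j$-th marking at infinity. We call this the {\em $j$-th line} of $g$. A conformal change of $g$ translates the markings, and a change of the variable $u_j$ dilates them. Markings are allowed to coincide.

\begin{proposition}\label{props}
Let $g$ be conformally separable, let $\xi_i=\gamma_i\phi_i$, and let $j\ne k$.
\begin{enumerate}
\item {\bf (Tangents):} $\gamma_j\phi_j'=-\sum_ib_{ji}\xi_i$.
\item {\bf (Integrability):} $\partial_kb_{ji}+Y^i_{jk}$ is independent of $i\in\{1,\ldots,n\}$.
\item {\bf (Symmetry):} $\partial_j\partial_k\log|\gamma_j/\gamma_k|=0$.
\item {\bf (Relations):} If $g$ is also conformally flat, then
$$ c_{jk}=(b_{ji}-b_{jk})(b_{ki}-b_{kj}) $$
is independent of $i\notin\{j,k\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Applying $\partial_j$ to \eqref{relation} gives (a). Applying $\partial_k$ to (a), and using (a) to eliminate $\phi_j'$ and $\phi_k'$, gives
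$$ \sum_i(\partial_kb_{ji}+Y^i_{jk})\xi_i=0. $$
This must be a multiple of the relation $\sum\xi_i=0$, which proves (b). Since $Y^j_{jk}=Y^k_{jk}=-b_{jk}b_{kj}$, comparing $i=j$ with $i=k$ gives (c).

In the conformally flat case, $2\partial_kb_{ji}-Y^i_{jk}=4P_{jk}$ for $i\notin\{j,k\}$. Together with (b), this shows that $Y^i_{jk}$ is the same for all such $i$. The product in (d) equals $Y^i_{jk}+b_{jk}b_{kj}$.
\end{proof}

For the rest of the section, $g$ is conformally flat and conformally separable, and $n\ge3$. Locally, either two markings on some line coincide identically, or all markings on every line are distinct. The first case produces a node.

\begin{lemma}\label{nodal}
If two markings on some line coincide, then $g$ is locally conformal to a product of two St\"ackel metrics of constant curvatures $\kappa$ and $-\kappa$.
\end{lemma}

\begin{proof}
Let $I$ be a maximal set of coincident markings on the $j$-th line, with $|I|\ge2$. Let $J$ be its complement, so that $j\in J$.

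For $l\in J\setminus\{j\}$ and $i\in I$ we have $(b_{ji}-b_{jl})(b_{li}-b_{lj})=c_{jl}$. The first factor is non-zero and independent of $i$. So $b_{li}$ is independent of $i\in I$, for every $l\in J$.

For $k\in I$, computing $c_{jk}$ with another element of $I$ gives $c_{jk}=0$. Computing it with $l\in J\setminus\{j\}$ then gives $b_{kl}=b_{kj}$. So $b_{kl}$ is independent of $l\in J$, for every $k\in I$.

Thus the ratios of the $\gamma_i$, $i\in I$, depend only on the variables $u_I$, and similarly for $J$. Fix $k\in I$ and let $w=\log|\gamma_k/\gamma_j|$. For $i\in I$ and $l\in J$, the function $w$ differs from $\log|\gamma_i/\gamma_l|$ by a function of $u_I$ plus a function of $u_J$. By {\bf (Symmetry)}, $\partial_i\partial_lw=0$. Hence $w=w_I(u_I)-w_J(u_J)$. After a conformal change making $|\gamma_j|=e^{w_J}$, the metric is a product $g_I+g_J$.

Apply {\bf (Integrability)} to this product, with both differentiation indices in $I$. The expression vanishes for $i\in J$, hence for all $i$. So $g_I$ is St\"ackel by \eqref{LC}, and so is $g_J$.

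Finally, the mixed components of the curvature and of $P$ vanish for a product. The first equation in \eqref{weyl} then gives $P=\frac\kappa2(g_I-g_J)$ for some function $\kappa$. By \eqref{codazzi}, with the two indices in different factors, $\kappa$ is constant. By \eqref{weyl} again, the factors have curvatures $\kappa$ and $-\kappa$.
\end{proof}

In the second case we use the correspondence between marked lines and rational normal curves through $n$ points of $\P^{n-2}$, as in Kapranov \cite{kapranov}.

\begin{lemma}\label{smooth}
If the markings on every line are distinct, then $g$ is locally conformal to a reparametrization of a metric of type {\rm (I)}.
\end{lemma}

\begin{proof}
Every $c_{jk}$ is non-zero. By {\bf (Relations)}, the map
$$ t\mapsto b_{kj}+\frac{c_{jk}}{t-b_{jk}} $$
takes the $n$ markings on the $j$-th line to those on the $k$-th line. So all the lines have the same cross-ratios. At a given point $u$ we can therefore choose distinct real numbers $z_1,\ldots,z_n$ such that
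\begin{equation}\label{moebius}
b_{ji}=\frac{\beta_j}{z_i-z_j}+\delta_j\quad(i\ne j),\qquad\beta_j\ne0 .
\end{equation}
Let $C(u)\subset\P^{n-2}$ be the closure of the curve $t\mapsto[\sum_i\xi_i/(z_i-t)]$. Since $\sum\xi_i=0$, clearing denominators gives a polynomial of degree at most $n-2$. The curve passes through $[\phi_j]$ at $t=z_j$, and these points span. So $C(u)$ is a rational normal curve.

Modulo $\xi_j$, its tangent direction at $[\phi_j]$ is $\sum_{i\ne j}\xi_i/(z_i-z_j)$. By {\bf (Tangents)} and \eqref{moebius}, this is a non-zero multiple of $\phi_j'$ modulo $\xi_j$. Thus $u_j\mapsto[\phi_j(u_j)]$ is an immersion tangent to $C(u)$.

We claim that $C(u)$ does not depend on $u$. Fix $k$ and use the $\phi_i$, $i\ne k$, as a basis. In this basis the curve has homogeneous coordinates $w_i/(z_i-t)$, where $w_i=\gamma_i(z_k-z_i)\ne0$. Inverting all coordinates transforms it into the line $t\mapsto[(z_i-t)/w_i]_{i\ne k}$. For $j\ne k$, the point $t=z_j$ of this line has $j$-th coordinate zero, and its other coordinates are proportional to the reciprocals of those of $\phi_j'$. This point is therefore independent of $u_k$. There are $n-1\ge2$ such points, so the line and $C(u)$ are independent of $u_k$. This proves the claim.

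Hence all the curves $[\phi_i]$ lie on one rational normal curve, which we write as $[1:t:\cdots:t^{n-2}]$. After reparametrization,
$$ \phi_i=(1,u_i,\ldots,u_i^{n-2})/f(u_i) $$
for a smooth function $f$ on a disjoint union of intervals. Solving \eqref{relation} shows that the $\gamma_i$ are proportional to $f(u_i)/\Pi_u'(u_i)$. Now apply Proposition \ref{poly}.
\end{proof}

\section{Trees of lines}\label{trees}

We next describe the factors in Lemma \ref{nodal}.

\begin{definition}
A {\em tree of lines} $T$ of curvature $\kappa$ is defined recursively, in finitely many steps. It consists of
\begin{enumerate}
\item an integer $p\ge0$ and a polynomial $f=-4\kappa t^{p+1}+\cdots$ of degree at most $p+1$;
\item distinct real roots $\lambda_1,\ldots,\lambda_s$ of $f$, called {\em nodes}, where $s\ge0$;
\item for each node, a tree of lines $T_\alpha$ of curvature $-f'(\lambda_\alpha)/4$.
\end{enumerate}
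We require that either $p\ge1$ and $f\ne0$, or $p=0$, $f=0$ and $s\ge2$. The {\em metric} of $T$ is
$$ G(T)=G(f,u)+\sum_{\alpha=1}^s\Pi_u(\lambda_\alpha)\,G(T_\alpha), $$
where $u=(u_1,\ldots,u_p)$ and each $G(T_\alpha)$ has its own variables.
\end{definition}

\begin{example}\label{scaled}
The metric $G(f,u)$ is unchanged when $u$ is replaced by $\eps u$ and $f(t)$ by $\eps^{p+1}f(t/\eps)$. If $\kappa=0$ and $f=mt^p+\cdots$ with $m\ne0$, the form $dt/m$ is therefore intrinsic. Together with the roots of $f$, when these are simple, it defines a scaled marked line in the sense of \cite{mw}. Assign infinite scaling to a line with $f=0$ and zero scaling to a line with $\kappa\ne0$. Then the trees of curvature zero in which every non-zero $f$ has simple real roots and degree at least $p$ are, up to affine changes of variable, the stable real scaled lines with unordered markings.

For $n=3$ the multiplihedron is a hexagon, whose interior gives ellipsoidal coordinates. In cyclic order, its edges give conical, prolate spheroidal, elliptic cylindrical, Cartesian, elliptic cylindrical and oblate spheroidal coordinates.
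\end{example}

The next proposition is known \cite{kalnins,rm,bkm}. We include a short proof in our notation. The equations \eqref{eis} are Eisenhart's, the ordering of the indices follows Kalnins and Miller, and the functions $z_i$ are the eigenvalues of the concircular tensor of \cite{rm}.

\begin{proposition}\label{constant}
A St\"ackel metric of constant curvature $\kappa$ is locally a reparametrization of $G(T)$, for a tree of lines $T$ of curvature $\kappa$.
\end{proposition}

\begin{proof}
We use induction on the dimension $n$. A one-dimensional metric can be written as $du^2/f(u)$ with any prescribed coefficient of $t^2$ in $f$. Let $n\ge2$. From \eqref{offdiag} and \eqref{LC} we get, for distinct indices,
\begin{equation}\label{eis}
\partial_kb_{ji}=0,\qquad b_{ki}(b_{ji}-b_{jk})=b_{kj}b_{ji},\qquad\partial_kb_{jk}=b_{jk}b_{kj}.
\end{equation}
We first find functions $z_i(u_i)$, not all equal, such that
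\begin{equation}\label{z}
\partial_jz_j=(z_i-z_j)b_{ji}\qquad\text{for all }i\ne j.
\end{equation}

For $i\ne j$ write $j\to i$ if $b_{ji}\ne0$. By the middle equation in \eqref{eis}, for distinct indices, $k\to j\to i$ implies $k\to i$. By the same equation, if $j\to i$ and $k\to i$ then $j\to k$ or $k\to j$. Renumber so that $J_1$ is maximal among the sets $J_j=\{j\}\cup\{i:j\to i\}$. No arrow leaves $J_1$. An arrow from $k\notin J_1$ into $J_1$ would give $k\to1$, and so $J_k\supsetneq J_1$. If $J_1$ is a proper subset of the indices, we may therefore take $z_i=0$ on $J_1$ and $z_i=1$ elsewhere.

Otherwise $b_{1i}\ne0$ for all $i\ne1$. Given $z_1(u_1)$ with $z_1'\ne0$, define $z_i=z_1+z_1'/b_{1i}$. This is a function of $u_1$ and $u_i$, and \eqref{z} holds for $j=1$. For $j\ne1$, both sides of \eqref{z} equal $-z_1'b_{j1}/b_{1j}$, by \eqref{eis}. It remains to arrange $\partial_1z_i=0$ for all $i\ne1$, that is,
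\begin{equation}\label{theta}
z_1''/z_1'=\theta_i:=\partial_1\log|b_{1i}|-b_{1i}.
\end{equation}
Since $\partial_i\theta_i=\partial_1b_{i1}-b_{1i}b_{i1}=0$, the function $\theta_i$ depends only on $u_1$. So \eqref{theta} can be solved for any one index. There are two cases.

Suppose that $b_{k1}\ne0$ for some $k\ne1$, and solve \eqref{theta} for this $k$. For any $i\ne1,k$ we have $k\to i$, and $z_i=z_k+\partial_kz_k/b_{ki}$ is independent of $u_1$.

Suppose instead that $b_{k1}=0$ for all $k\ne1$. We show that $\theta_i=\theta_k$ for all $i,k\ne1$, and may assume $b_{1i}\ne b_{1k}$. By \eqref{eis}, there are no arrows between indices with different markings on the first line. So \eqref{sect}, applied to $K_{1i}$ and to $K_{ik}$, gives
$$ -4\kappa=-\gamma_1b_{1i}(2\theta_i+b_{1i}+b_{11}),\qquad-4\kappa=\gamma_1b_{1i}b_{1k}. $$
Hence $2\theta_i=-b_{11}-b_{1i}-b_{1k}$, which is symmetric in $i$ and $k$. This completes the construction of the $z_i$.

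By \eqref{z}, a function $z_j$ with non-zero derivative differs from all the others. Take these functions as the coordinates $u=(u_1,\ldots,u_p)$, and group the remaining indices according to the constant values $\lambda_1,\ldots,\lambda_s$ of the $z_i$. Then $p+s\ge2$, and integrating \eqref{z} gives
$$ g=G(f,u)+\sum_\alpha\Pi_u(\lambda_\alpha)\,g_\alpha . $$
Here $f$ is smooth, and $g_\alpha$ is a metric in the variables of the $\alpha$-th group, of dimension less than $n$. The functions $b_{ji}$ within a group are the same for $g$ and $g_\alpha$. So $g_\alpha$ is St\"ackel and its components \eqref{offdiag} vanish.

If $p=0$ then $g$ is a non-trivial product, so $\kappa=0$ and each $g_\alpha$ is flat. Suppose that $p\ge1$, and set $f(\lambda_\alpha)=0$. For $i\le p$ and $k$ in the $\alpha$-th group, $b_{ik}=1/(\lambda_\alpha-u_i)$ and $b_{ki}=0$. As in Lemma \ref{curv}, formula \eqref{sect} gives
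$$ -4\kappa=f[u,u_i,u_j]\quad(i\ne j),\qquad-4\kappa=f[u,u_i,\lambda_\alpha]. $$
There is at least one such equation. By Lemma \ref{interp} with $d=p$, the function $f$ is a polynomial $-4\kappa t^{p+1}+\cdots$ vanishing at every $\lambda_\alpha$. If $K^\alpha$ is the curvature of a coordinate plane of $g_\alpha$, then \eqref{sect} gives
$$ -4\kappa=\frac{-4K^\alpha}{\Pi_u(\lambda_\alpha)}+\sum_{i=1}^p\frac{\gamma_i}{(u_i-\lambda_\alpha)^2}
=\frac{-4K^\alpha-f'(\lambda_\alpha)}{\Pi_u(\lambda_\alpha)}+f[u,\lambda_\alpha,\lambda_\alpha]. $$
The last term equals $-4\kappa$, so $g_\alpha$ has constant curvature $-f'(\lambda_\alpha)/4$. For either range of $p$, the inductive hypothesis applied to the $g_\alpha$ finishes the proof.
\end{proof}

\section{Balanced gluing}

We now smooth the nodes. Let $p\ge0$, and let $\lambda_1,\ldots,\lambda_s$ be distinct real roots of a polynomial $f$, with $f=0$ exactly when $p=0$. At each $\lambda_\alpha$ we are given an elliptic metric $G(h_\alpha,v_\alpha)$ in $r_\alpha\ge1$ variables, where
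$$ h_\alpha(v)=v^{r_\alpha}\bigl(f'(\lambda_\alpha)\,v+m_\alpha+\tilde h_\alpha(v)\bigr),\qquad m_\alpha\ne0, $$
and $\tilde h_\alpha$ is a linear combination of $v^{-1},\ldots,v^{-r_\alpha}$. Put $n=p+\sum r_\alpha$.

We insert the $\alpha$-th line at $\lambda_\alpha$ with size $\eps_\alpha$. The term $\tilde h_\alpha$ decays away from this node. The term $m_\alpha$ does not decay, and so is seen at all the other nodes. This is the reason for the following condition, which is the analog of the balanced labellings of \cite{mw}.

\begin{definition}
Non-zero gluing parameters $\eps_1,\ldots,\eps_s$ are {\em balanced} if $m=\eps_\alpha m_\alpha$ is independent of $\alpha$. The {\em glued polynomial} is
$$ F_m(t)=\Omega(t)\Bigl(f(t)+m+\sum_\alpha\eps_\alpha\tilde h_\alpha\Bigl(\frac{t-\lambda_\alpha}{\eps_\alpha}\Bigr)\Bigr),
\qquad\Omega(t)=\prod_\alpha(t-\lambda_\alpha)^{r_\alpha}. $$
\end{definition}

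\noindent Note that $F_m-\Omega f$ is a polynomial of degree at most $n-p$.

\begin{lemma}\label{glue}
Let $w$ be the list of the $n$ variables $u_i$ and $\lambda_\alpha+\eps_\alpha v_{\alpha j}$. As $m\to0$,
$$ G(F_m,w)\longrightarrow G(f,u)+\sum_\alpha\Pi_u(\lambda_\alpha)\,G(h_\alpha,v_\alpha) $$
in $C^\infty$ on compact sets of the variables $(u,v)$.
\end{lemma}

\begin{proof}
Away from $\lambda_\alpha$, the term of $F_m$ containing $\tilde h_\alpha$ is $O(m^2)$. Therefore
$$ \Pi_w'(u_i)=\Omega(u_i)\Pi_u'(u_i)+O(m),\qquad F_m(u_i)=\Omega(u_i)f(u_i)+O(m), $$
which gives the coefficient of $du_i^2$. Put $\Omega_\alpha=\prod_{\beta\ne\alpha}(\lambda_\alpha-\lambda_\beta)^{r_\beta}$. At $t=\lambda_\alpha+\eps_\alpha v_{\alpha j}$, using $m=\eps_\alpha m_\alpha$, we find
\begin{align*}
\Pi_w'(t)&=\eps_\alpha^{r_\alpha-1}\,\Omega_\alpha\bigl(\Pi_u(\lambda_\alpha)\Pi_{v_\alpha}'(v_{\alpha j})+O(m)\bigr),\\
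F_m(t)&=\eps_\alpha^{r_\alpha+1}\,\Omega_\alpha\bigl(h_\alpha(v_{\alpha j})+O(m)\bigr).
\end{align*}
Since $dt^2=\eps_\alpha^2\,dv_{\alpha j}^2$, the powers of $\eps_\alpha$ cancel. Each term $O(m)$ above is $m$ times a polynomial in $(m,u,v)$, so the convergence is smooth.
\end{proof}

\begin{corollary}\label{elliptic}
If $T$ has curvature $\kappa$, then $G(T)$ is locally a limit of elliptic metrics of curvature $\kappa$. In particular, $G(T)$ is St\"ackel and has constant curvature $\kappa$.
\end{corollary}

\begin{proof}
There is nothing to prove if $s=0$. By induction we may replace each $G(T_\alpha)$ by a nearby elliptic metric $G(h_\alpha,v_\alpha)$ of curvature $-f'(\lambda_\alpha)/4$. A further small change of $h_\alpha$ makes $m_\alpha\ne0$. Now apply Lemma \ref{glue}. The polynomial $F_m$ has degree at most $n+1$, and its coefficient of $t^{n+1}$ is $-4\kappa$.
\end{proof}

\begin{proposition}\label{limit}
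Every metric of type {\rm (I)} or {\rm (II)} is locally a limit of metrics that, up to reparametrization and a conformal factor, have the form $G(F,w)$ with $F$ a polynomial of degree $n+2$ having simple roots.
\end{proposition}

\begin{proof}
For type (I), perturb the polynomial. For type (II), it suffices by Corollary \ref{elliptic} to consider $G(f,u)+G(h,v)$, in $p$ and $r$ variables, where
$$ f=-4\kappa t^{p+1}+\cdots,\qquad h=4\kappa t^{r+1}+m_1t^r+\cdots,\qquad m_1\ne0. $$
Translate so that no $u_i$ vanishes, and put $\check u_i=1/u_i$ and $\check f(t)=-t^{p+2}f(1/t)$. Substitution in \eqref{G} gives $\Pi_{\check u}(0)\,G(f,u)=G(\check f,\check u)$. So the product is conformal to
$$ G(\check f,\check u)+\Pi_{\check u}(0)\,G(h,v). $$
Since $\check f(0)=0$ and $\check f'(0)=4\kappa$, Lemma \ref{glue} applies with one node at $0$. As $\deg\check f\le p+2$, the glued polynomial has degree at most $n+2$. This reduces the claim to type (I).
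\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
The normal form follows from Lemmas \ref{nodal} and \ref{smooth} and Proposition \ref{constant}. Conversely, the metrics (I) are St\"ackel, and the metrics (II) are products of St\"ackel metrics by Corollary \ref{elliptic}, hence St\"ackel. All of them are conformally flat by Proposition \ref{limit}.
\end{proof}

The conformal factors are also determined.

\begin{corollary}
The conformally flat St\"ackel metrics of dimension $n\ge3$ are, locally and up to reparametrization, the metrics $\sigma g$, where $g=\sum\gamma_i^{-1}du_i^2$ is of type {\rm (I)} or {\rm (II)} and $\sigma=\sum\gamma_iV_i(u_i)$ is nowhere zero.
\end{corollary}

\begin{proof}
If $\sigma g$ is St\"ackel then $\sum\gamma_i\Phi_i=\sigma\nu$ for a constant vector $\nu\ne0$. Apply a linear form with value $1$ on $\nu$. For the converse take $\Phi_i=(\phi_i,V_i)$.
\end{proof}

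\section{Separation of the Laplace equation}

\begin{lemma}\label{yamabe}
For a metric of type {\rm (I)} or {\rm (II)}, the conformal Laplacian
$$ L_g=\Delta-\frac{n-2}{4(n-1)}\,\mathrm{Scal} $$
has the form $\sum\gamma_iD_i$, with $D_i$ as in Definition \ref{Rsep}.
\end{lemma}

\begin{proof}
We have $\Delta=\sum\gamma_j(\partial_j^2+r_j\partial_j)$, where $r_j=b_{jj}-\frac12\sum_ib_{ji}$. For $k\ne j$,
$$ 2\partial_kr_j=\partial_k(b_{jj}-b_{jk})-\sum_{i\ne j,k}\partial_kb_{ji}. $$
The first term vanishes by {\bf (Symmetry)}. The others vanish by inspection in type (I), and by \eqref{eis} and the product structure in type (II). So $r_j$ depends only on $u_j$.

It remains to write the scalar curvature as $\sum\gamma_iV_i(u_i)$. Constants have this form because the metric is St\"ackel, and this settles type (II). In type (I), write $f=f_{n+2}t^{n+2}+f_{n+1}t^{n+1}+\cdots$. Lemma \ref{curv} gives
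$$ -4K_{ij}=f_{n+1}+f_{n+2}\Bigl(u_i+u_j+\sum_ku_k\Bigr). $$
So the scalar curvature is an affine function of $\sum u_k$, and $\sum u_k=\sum\gamma_iu_i^n/f(u_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (a) implies (b) by definition. Suppose that (b) holds. By Theorem \ref{normal} the flat metric is locally $\pm\sigma^2g$, with $\sigma>0$ and $g$ of type (I) or (II). Put $R=\sigma^{1-n/2}$. Conformal covariance of $L_g$ gives
$$ \Delta_{\mathrm{flat}}(R\psi)=\pm R\,\sigma^{-2}L_g\psi . $$
Now Lemma \ref{yamabe} gives (a), which is unaffected by reparametrization.

Still assuming (b), let $g_\nu\to g$ be a sequence as in Proposition \ref{limit}. A conformally flat metric has a developing map to the quadric, unique up to the orthogonal group of $q$. This map is obtained by parallel transport for the flat tractor connection, whose coefficients are built from the metric, its Christoffel symbols and its Schouten tensor \cite{beg}. Choosing convergent frames at a base point, we obtain developing maps of the $g_\nu$ that converge in $C^\infty$ to the given chart. By \eqref{cyclides}, their local inverses are confocal cyclidic coordinate systems. This proves (c).

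Finally, (c) implies (b). Indeed cyclidic coordinates are conformally separable by \eqref{cyclides}, and this property is preserved under limits.
\end{proof}

\section{Non-orthogonal coordinates}\label{nonorth}

By a theorem of Benenti \cite{benenti}, any coordinate system separating the Hamilton-Jacobi equation of a positive definite metric is equivalent to one of the following form. There are coordinates $u_a$ and ignorable coordinates $y_\alpha$, and the inverse metric is
\begin{equation}\label{benenti}
\sum_a\gamma_a\Bigl(\partial_a\otimes\partial_a+\sum_{\alpha,\beta}A_a^{\alpha\beta}(u_a)\,\partial_\alpha\otimes\partial_\beta\Bigr),
\end{equation}
where $\sum\gamma_a^{-1}du_a^2$ is St\"ackel. Here equivalent systems are those giving the same separated complete integral. The next proposition shows that, in definite signature, Theorem \ref{normal} covers all separable systems up to this equivalence.

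\begin{proposition}
Suppose that the metric \eqref{benenti} is positive definite and conformally flat, of dimension at least three. Then a constant linear change of the $y_\alpha$ makes it diagonal and St\"ackel.
\end{proposition}

\begin{proof}
Let $H(u)$ be the matrix $(g_{\alpha\beta})$, and let $S_a=\frac12H^{-1}\partial_aH$. For a constant combination $Y$ of the $\partial_\alpha$ we have $\nabla_aY=\nabla_Y\partial_a=S_aY$. The isometry $y\mapsto-y$ shows that $P_{a\alpha}=0$. Let $Q$ be the $y$-block of the Schouten endomorphism. The matrices $S_a$ and $Q$ are self-adjoint for $H$.

Evaluating the two equations \eqref{weyl} on $R(\partial_a,Y)\partial_b$ and on $(\nabla_aP)Y$ gives, with summation over repeated indices,
\begin{equation}\label{system}
\partial_aS_b=\Gamma_{ab}^cS_c-S_aS_b-P_{ab}\,\mathrm{Id}-g_{ab}Q,\qquad
\partial_aQ=P_a^bS_b-S_aQ .
\end{equation}
The first equation gives $\partial_aS_b-\partial_bS_a=-[S_a,S_b]$. By the definition of $S_a$, the left side also equals $-2[S_a,S_b]$. So the $S_a$ commute. The $y$-block of $\nabla_aP$ is $P_a^bS_b-QS_a$. Since it is self-adjoint, $Q$ commutes with each $S_a$.

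As $H$ is positive definite, a linear change of the $y_\alpha$ makes $H$, $Q$ and all the $S_a$ diagonal at one point. Regard $\Gamma_{ab}^c$, $g_{ab}$ and $P_{ab}$ as given scalar functions. Along any path, \eqref{system} and $\partial_aH=2HS_a$ form a system of ordinary differential equations that preserves diagonal matrices. So $H$ is diagonal everywhere.

Now $\gamma_\alpha=\sum_a\gamma_aA_a^{\alpha\alpha}(u_a)$. Let $\Phi_a$ be St\"ackel vectors for $\sum\gamma_a^{-1}du_a^2$, and let $E_\alpha$ be standard basis vectors. Then $(\Phi_a,-\sum_\alpha A_a^{\alpha\alpha}E_\alpha)$ and $(0,E_\alpha)$ are St\"ackel vectors for the whole metric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{beg}
T.~N. Bailey, M.~G. Eastwood and A.~R. Gover.
\newblock Thomas's structure bundle for conformal, projective and related structures.
\newblock {\em Rocky Mountain J. Math.}, 24, 1994.

\bibitem{benenti}
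S.~Benenti.
\newblock Separability structures on Riemannian manifolds.
\newblock In {\em Differential geometrical methods in mathematical physics}, Lecture Notes in Math. 836. Springer, 1980.

\bibitem{bocher}
M.~B\^ocher.
\newblock {\em \"Uber die Reihenentwickelungen der Potentialtheorie}.
\newblock Teubner, Leipzig, 1894.

\bibitem{bkm}
A.~V. Bolsinov, A.~Yu. Konyaev and V.~S. Matveev.
\newblock Orthogonal separation of variables for spaces of constant curvature.
\newblock {\em Forum Math.}, 2025.

\bibitem{bkm3}
C.~P. Boyer, E.~G. Kalnins and W.~Miller, Jr.
\newblock $R$-separable coordinates for three-dimensional complex Riemannian spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 1978.

\bibitem{eisbook}
L.~P. Eisenhart.
\newblock {\em Riemannian geometry}.
\newblock Princeton University Press, 1949.

\bibitem{eis34}
L.~P. Eisenhart.
\newblock Separable systems of St\"ackel.
\newblock {\em Ann. of Math.}, 35:284--305, 1934.

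\bibitem{km4}
E.~G. Kalnins and W.~Miller, Jr.
\newblock $R$-separation of variables for the four-dimensional flat space Laplace and Hamilton-Jacobi equations.
\newblock {\em Trans. Amer. Math. Soc.}, 1978.

\bibitem{km82}
E.~G. Kalnins and W.~Miller, Jr.
\newblock Intrinsic characterisation of orthogonal $R$ separation for Laplace equations.
\newblock {\em J. Phys. A}, 15, 1982.

\bibitem{kalnins}
E.~G. Kalnins and W.~Miller, Jr.
\newblock Separation of variables on $n$-dimensional Riemannian manifolds I.
\newblock {\em J. Math. Phys.}, 27, 1986.
\newblock See also E.~G. Kalnins, {\em Separation of variables for Riemannian spaces of constant curvature}, Longman, 1986.

\bibitem{kmr}
E.~G. Kalnins, W.~Miller, Jr. and G.~J. Reid.
\newblock Separation of variables for complex Riemannian spaces of constant curvature I.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 394, 1984.

\bibitem{kapranov}
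M.~M. Kapranov.
\newblock Veronese curves and Grothendieck-Knudsen moduli space $\ol M_{0,n}$.
\newblock {\em J. Algebraic Geom.}, 2:239--262, 1993.

\bibitem{lc}
T.~Levi-Civita.
\newblock Sulla integrazione della equazione di Hamilton-Jacobi per separazione di variabili.
\newblock {\em Math. Ann.}, 59:383--397, 1904.

\bibitem{mw}
S.~Mau and C.~Woodward.
\newblock Geometric realizations of the multiplihedron.
\newblock arXiv:0802.2120.

\bibitem{rm}
K.~Rajaratnam and R.~G. McLenaghan.
\newblock Classification of Hamilton-Jacobi separation in orthogonal coordinates with diagonal curvature.
\newblock {\em J. Math. Phys.}, 55, 2014.

\bibitem{sv}
K.~Sch\"obel and A.~P. Veselov.
\newblock Separation coordinates, moduli spaces and Stasheff polytopes.
\newblock {\em Comm. Math. Phys.}, 337, 2015.

\end{thebibliography}
\end{document}
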